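\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{Note}[Theorem]{Note}

\begin{document}
\title[An elementary proof of Braun's theorem]{Finite Groups with Polynomial Invariants:\\ an Elementary Proof of Braun's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finite dimensional vector space, $S(V)$ its symmetric algebra and $G$ a finite subgroup of $SL(V)$. We give an elementary proof of the following theorem of A. Braun.

\smallskip\noindent
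\textbf{Theorem.} \emph{The ring $S(V)^G$ is polynomial exactly when transvections generate $G$ and the stabilizer of every non-zero vector of $V^*$ has a polynomial ring of invariants.}

\smallskip\noindent
Braun's proof uses the classification of irreducible transvection groups, and a recent proof by Y. Chen uses the homological theory of regular rings. We use neither: sufficiency comes from two short inductions and a dimension count, all inside $S(V)$. Direct proofs of necessity are included. In positive characteristic the argument also covers Chen's extension to $G\subset GL(V)$.
\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec-intro}

Throughout, $F$ is a field of characteristic $p\ge 0$, $V$ is an $F$-vector space of finite dimension $n\ge 1$, and $G$ is a finite subgroup of $GL(V)$. It acts on the symmetric algebra $S(V)$, with ring of invariants $S(V)^G$. An element $g$ is a \emph{pseudo-reflection} if $\rank(g-1)=1$, and a \emph{transvection} if in addition $\det g=1$. We write $G_U$ for the pointwise stabilizer of a subspace $U$ of the dual space $V^*$.

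\begin{question}
For which $G$ does $S(V)^G$ have algebraically independent generators?
\end{question}

The answer is classical when one can average over $G$.

\begin{theorem}[Shephard--Todd \cite{ST}, Chevalley \cite{Chev}, Serre \cite{Se}]
If $|G|$ is invertible in $F$, then $S(V)^G$ is polynomial exactly when pseudo-reflections generate $G$.
\end{theorem}

Without the assumption on $|G|$ there are two necessary conditions, and for irreducible groups they have long been known to suffice.

\begin{theorem}[Serre \cite{Se}]
If $S(V)^G$ is polynomial, then pseudo-reflections generate $G$ and all the rings $S(V)^{G_U}$, $0\neq U\subseteq V^*$, are polynomial.
\end{theorem}

\begin{theorem}[Kemper--Malle \cite{KM}]
The converse holds when $G$ acts irreducibly on $V$.
\end{theorem}

Irreducibility was removed for $n=3$ by Stepanov and Shchigolev \cite{St,SS}, for $G\subset SL(V)$ by Braun \cite[Theorem A]{Br}, and for all $G$ by Chen \cite[Theorem 1.1]{Chen}. Our aim is a simpler proof of these results, which we state together.

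\begin{theorema}
Assume that $G\subset SL(V)$ or that $p>0$. The ring $S(V)^G$ is polynomial exactly when both of the following hold:
\begin{enumerate}
\item the pseudo-reflections in $G$ generate $G$;
\item $S(V)^{G_U}$ is polynomial for every one-dimensional subspace $U\subseteq V^*$.
\end{enumerate}
\end{theorema}

For $G\subset SL(V)$ the pseudo-reflections are transvections, and this is Braun's theorem.

Following Lech \cite{Le}, we call $f_1,\dots,f_m\in S(V)$ \emph{Lech-independent} if in every relation $a_1f_1+\dots+a_mf_m=0$ with $a_i\in S(V)$, all the $a_i$ lie in the ideal $(f_1,\dots,f_m)$ of $S(V)$. The sufficiency of (1) and (2) will follow from the next two statements. The second involves no group.

\begin{theoremone}
Let $G$ be generated by pseudo-reflections. Let $H$ be a subgroup whose index is invertible in $F$, and suppose that $S(V)$ has a homogeneous basis over $S(V)^H$. Then every minimal homogeneous generating set of the algebra $S(V)^G$ is Lech-independent.
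\end{theoremone}

\begin{theoremtwo}
Let $p>0$, let $f_1,\dots,f_m\in S(V)$ be homogeneous of positive degree, and put $I:=(f_1,\dots,f_m)$.
\begin{enumerate}
\item If $f_1,\dots,f_m$ are Lech-independent, they are algebraically independent.
\item If $m=n$, and $b_1,\dots,b_d$ are homogeneous elements whose classes form an $F$-basis of $S(V)/I$, then the products $f_1^{\alpha_1}\cdots f_n^{\alpha_n}b_j$ form an $F$-basis of $S(V)$.
\end{enumerate}
\end{theoremtwo}

We take for $H$ a stabilizer $G_U$ containing a Sylow $p$-subgroup. Theorem 2(2) provides the basis that Theorem 1 asks for, and Theorem 2(1) then shows that the minimal generators of $S(V)^G$ are algebraically independent.

Let us compare this with the earlier proofs. Braun cuts $S(V)^G$ down by hypersurface sections to the invariant ring of an irreducible group, goes through the list of irreducible transvection groups to see that the resulting action is linear, and applies \cite{KM}, which also rests on classification.

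Chen's proof is the simplest previous one that we know, and the closest to ours. It needs no classification. The choice of $H$ and the use of the sum over $G/H$ are due to Chen, and Theorem 1 is an elementwise counterpart of the vanishing of $\operatorname{Tor}_1^{S(V)^G}(F,S(V))$ in the proof of \cite[Theorem 1.2]{Chen}. That proof is short once the following are granted:
\begin{itemize}
\item the freeness of $S(V)$ over $S(V)^H$, a Cohen--Macaulay property;
\item flat base change for Tor, and the Tor criterion for freeness;
\item faithfully flat descent of regularity, which comes from the Auslander--Buchsbaum--Serre theorem.
\end{itemize}
The local generalizations by Liu \cite[Proposition 2.1]{Li} and Xu \cite[Proposition 3.1]{Xu} also prove flatness first and then descend regularity.

The proof below does without these inputs. It never shows that $S(V)$ is flat over $S(V)^G$, and it does not use the notion of a regular ring. It passes from the single equation $\sum a_if_i=0$ straight to algebraic independence. The only theorems quoted for sufficiency are Sylow's theorem and the finite generation of invariants, and the argument is still only about a page and a half long.

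The plan is that of Chevalley's original paper \cite{Chev}. For $H=1$, Theorem 1 is essentially Chevalley's lemma, with his proof. Chevalley concludes by differentiating and applying Euler's identity, which is of no use once $p$ divides the degree of a generator. Theorem 2(1) replaces that step by taking $p$-th powers. Its proof is a shortened graded form of the argument by which Kunz \cite{Ku}, using lemmas of Lech \cite{Le}, characterized regular rings. Neither statement in Theorem 2 is new: (1) also follows from a theorem of Vasconcelos \cite{Va}, and (2) goes back to Macaulay.

Theorems 1 and A are proved in Section \ref{sec-A}, and Theorem 2 in Section \ref{sec-2}. Both \cite{Br} and \cite{Chen} quote Serre's theorem for the necessity of (1) and (2). We prove it directly in Section \ref{sec-serre}, which a reader content with that citation can omit.

\section{\bf Theorem A}\label{sec-A}

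From now on $S:=S(V)$, and $S_e$ is its component of degree $e$, with $S_e=0$ for $e<0$. For a graded subalgebra $A$ we put $A_+:=\bigoplus_{e>0}(A\cap S_e)$.

\begin{Note}\label{note-gen}
Let $H$ be a subgroup of $G$ and $A:=S^H$. By the Hilbert--Noether theorem \cite[Sec.~1.3]{Be}, $A$ is a finitely generated algebra and $S$ is a finite $A$-module. So $A$ has transcendence degree $n$, and it is polynomial exactly when $n$ elements generate it. By induction on the degree, homogeneous elements of $A_+$ that span $A_+/A_+^2$ generate $A$. Hence the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is polynomial;
\item[(b)] the algebra $A/A_+^2$ is generated by $n$ elements;
\item[(c)] $A$ is generated by $n$ homogeneous elements of positive degree.
\end{enumerate}
\end{Note}

\begin{Lemma}\label{lem-free}
If $S^H$ is polynomial, then $S$ has a finite homogeneous basis over $S^H$.
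\end{Lemma}

\noindent\textbf{Proof:}
Write $S^H=F[f_1,\dots,f_n]$ as in (c). Since $S$ is finite over $S^H$, the space $S/(f_1,\dots,f_n)$ has finite dimension. For $p>0$ apply Theorem 2(2).

The case $p=0$ is needed only for necessity. There we quote the standard fact that a polynomial ring is graded free over the subalgebra generated by any homogeneous system of parameters \cite[Sec.~4.3]{Be}. $\Box$

\medskip
\noindent\underline{The proof of Theorem 1}

\smallskip
Let $f_1,\dots,f_m$ be a minimal homogeneous generating set of $S^G$, and let $I:=(f_1,\dots,f_m)\subset S$. A \emph{relation of degree $e$} is a tuple $a=(a_1,\dots,a_m)$ with
\[
a_1f_1+\dots+a_mf_m=0,\qquad a_i\in S_{e-\deg f_i}.
\]
The group $G$ acts entrywise on the relations of degree $e$. It suffices to prove that every such relation satisfies $a\equiv 0$, where congruences are taken entrywise modulo $I$. We use induction on $e$. For $e\le 0$ we have $a=0$.

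Expand the entries of $a$ in a homogeneous basis $\{b_j\}$ of $S$ over $S^H$. This gives $a=\sum_j b_ja^{(j)}$, with the entries of $a^{(j)}$ in $S^H$. Since the $f_i$ lie in $S^H$, each $a^{(j)}$ is itself a relation, of degree $e-\deg b_j\le e$. So we may assume that $H$ fixes $a$.

Let $\sigma\in G$ be a pseudo-reflection, with $(\sigma-1)(V)=F\ell$. Then $\ell$ divides $\sigma(s)-s$ for every $s\in S$, because it does so for $s\in V$. If $c$ is any relation of degree $e$, then $(\sigma(c)-c)/\ell$ is a relation of degree $e-1$, so $\sigma(c)\equiv c$ by induction. Pseudo-reflections generate $G$, hence $g(a)\equiv a$ for all $g\in G$. Therefore
\[
[G:H]\,a\;\equiv\; r:=\sum_{gH\in G/H}g(a).
\]
Now $r$ is a relation of degree $e$ with entries in $S^G$. No entry $r_k$ is a non-zero constant. Otherwise $\deg f_k=e$, and as every $r_i$ has degree less than $e$, the relation would express $f_k$ as a polynomial in the other generators. Thus all entries of $r$ lie in $(S^G)_+\subseteq I$. Dividing by $[G:H]$ gives $a\equiv 0$. $\Box$

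\medskip
\noindent\underline{The proof of Theorem A}

\smallskip
Assume (1) and (2). If $p=0$, then $G\subset SL(V)$ and transvections have infinite order, so $G=1$ and there is nothing to prove.

Let $p>0$ and let $P$ be a Sylow $p$-subgroup of $G$. The $\mathbb F_p$-span of the $P$-orbit of a non-zero vector of $V^*$ is a finite $P$-set of size divisible by $p$. As $P$ fixes $0$, it also fixes some $u\ne 0$. Then $H:=G_{Fu}$ contains $P$, so its index is prime to $p$, and $S^H$ is polynomial by (2). By Lemma \ref{lem-free} and Theorem 1, a minimal homogeneous generating set of $S^G$ is Lech-independent. By Theorem 2(1) it is algebraically independent. So $S^G$ is polynomial.

Conversely, if $S^G$ is polynomial, then (1) and (2) hold by Propositions \ref{prop-refl} and \ref{prop-stab}. $\Box$

\section{\bf Theorem 2}\label{sec-2}

Extension of the field $F$ commutes with kernels and images of linear maps, so it affects neither the hypotheses nor the conclusions of Theorem 2. We may therefore assume that $F$ is perfect. Let $q>1$ be a power of $p$, and put
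\[
J:=(f_1^q,\dots,f_m^q),\qquad f^\alpha:=f_1^{\alpha_1}\cdots f_m^{\alpha_m}.
\]
Fix a basis $x_1,\dots,x_n$ of $V$. Sorting monomials by their exponents modulo $q$, we write each $s\in S$ uniquely as
\[
s=\sum_{\mu}(s_\mu)^q\,x^\mu,\qquad s_\mu\in S,\quad \mu\in\{0,\dots,q-1\}^n.
\]
The map $s\mapsto(s_\mu)_\mu$ is an additive bijection from $S$ to the direct sum of $q^n$ copies of $S$, and $(t^qs)_\mu=t\,s_\mu$ for all $t\in S$. Consequently
\begin{equation}\label{eq-frob}
s\in J\iff s_\mu\in I\ \text{ for all }\mu.
\end{equation}

\medskip
\noindent\underline{The proof of Theorem 2(1)}

\smallskip
First, $f_1^q,\dots,f_m^q$ are Lech-independent. Indeed, $\sum_i a_if_i^q=0$ gives $\sum_i(a_i)_\mu f_i=0$ for every $\mu$. So all $(a_i)_\mu$ lie in $I$, and $a_i\in J$ by \eqref{eq-frob}.

Next put $w_k:=(f_1\cdots f_k)^{q-1}$ for $0\le k\le m$. We claim that for all $s\in S$,
\begin{equation}\label{eq-colon}
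sw_k\in J\ \Longrightarrow\ s\in J_k:=(f_1,\dots,f_k,f_{k+1}^q,\dots,f_m^q).
\end{equation}
This is trivial for $k=0$. Assume it for $k-1$, and let $sw_k\in J$. Then $sf_k^{q-1}\in J_{k-1}$, so for suitable $a_i\in S$,
\[
(s-a_kf_k)f_k^{q-1}=\sum_{i<k}a_if_i+\sum_{i>k}a_if_i^q.
\]
Multiply by $w_{k-1}f_k$. Since $f_i^q$ divides $w_{k-1}f_i$ for $i<k$, the result is a relation among $f_1^q,\dots,f_m^q$ in which the coefficient of $f_k^q$ is $(s-a_kf_k)w_{k-1}$. By the first step this coefficient lies in $J$. The case $k-1$ now gives $s-a_kf_k\in J_{k-1}$, so $s\in J_k$. This proves \eqref{eq-colon}. Since $1\notin I=J_m$, we conclude that $w_m\notin J$, for every $q$.

Suppose finally that the $f_i$ are algebraically dependent. Taking a homogeneous part of a dependence, we get an equation
\[
f^\alpha=\sum_{\beta\ne\alpha}c_\beta f^\beta,\qquad c_\beta\in F,
\]
in which each $\beta$ satisfies $\sum\beta_i\deg f_i=\sum\alpha_i\deg f_i$. Each such $\beta$ has $\beta_i>\alpha_i$ for some $i$. Choose $q$ larger than all the $\alpha_i$ and multiply by $\prod_if_i^{q-1-\alpha_i}$. The left side becomes $w_m$, and every term on the right falls into $J$. This is a contradiction. $\Box$

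\medskip
\noindent\underline{The proof of Theorem 2(2)}

\smallskip
The products $f^\alpha b_j$ span $S$, by induction on the degree. So the $q^nd$ products with all $\alpha_i<q$ span $S/J$. By \eqref{eq-frob}, the map $s\mapsto(s_\mu)_\mu$ induces a bijection from $S/J$ to the direct sum of $q^n$ copies of $S/I$. It is semilinear for the automorphism $c\mapsto c^{1/q}$ of $F$, so $\dim_FS/J=q^nd$. These $q^nd$ products are therefore linearly independent. As $q$ is arbitrarily large, all the products $f^\alpha b_j$ are linearly independent. $\Box$

\section{\bf Serre's necessary conditions}\label{sec-serre}

In this section $p$ is arbitrary. Both propositions are due to Serre. For the first we follow Dufresne's idea \cite{Du} of looking at how the graphs of the elements of $G$ meet (see also \cite{Ke2}), with unique factorization in place of Hartshorne's connectedness theorem. The proof of the second is a truncated form of the usual comparison of completed local rings (see \cite{Ke1}).

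\begin{Proposition}\label{prop-refl}
If $S^G$ is polynomial, then pseudo-reflections generate $G$.
\end{Proposition}

\noindent\textbf{Proof:}
Let $N$ be the subgroup generated by the pseudo-reflections, and suppose $N\ne G$. Let $K$ be the fraction field of $S$, and let $\chi:G\to K$ be $0$ on $N$ and $1$ elsewhere. For $s\in S$ define $\hat s:G\to K$ by $\hat s(g):=g(s)$.

By Lemma \ref{lem-free}, $S$ has a basis $b_1,\dots,b_d$ over $S^G$. Every fraction can be written with an invariant denominator, so this is also a basis of the Galois extension $K/K^G$. Hence the matrix $(g(b_j))_{g,j}$ is square and invertible, and $\chi=\sum_jc_j\hat b_j$ with unique $c_j\in K$.

Let $\pi$ be a prime element of $S$, and $O:=S_{(\pi)}$. The module $\Gamma:=\sum_jO\hat b_j$ is the $O$-span of all the $\hat s$, so it is an $O$-algebra under pointwise multiplication. For $h\in N$ and $g\notin N$ we have $\rank(h-g)\ge 2$, because $h^{-1}g\notin N$. So there is $x\in V$ such that $\pi$ does not divide $h(x)-g(x)$. The function
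\[
\varepsilon_{h,g}:=\frac{\hat x-g(x)}{h(x)-g(x)}\in\Gamma
\]
takes the value $1$ at $h$ and $0$ at $g$. It follows that
\[
\chi=\prod_{h\in N}\Bigl(1-\prod_{g\notin N}\varepsilon_{h,g}\Bigr)\in\Gamma,
\]
that is, all $c_j$ lie in $O$. This holds for every $\pi$, so all $c_j$ lie in $S$. But then the constant term of $\chi(g)=\sum_jc_j\,g(b_j)$ does not depend on $g$, whereas $\chi$ takes both values $0$ and $1$. $\Box$

\begin{Proposition}\label{prop-stab}
If $S^G$ is polynomial and $H$ is the stabilizer of a vector $u\in V^*$, then $A:=S^H$ is polynomial.
\end{Proposition}

\noindent\textbf{Proof:}
Choose $e$ larger than the degrees in a finite homogeneous generating set of $A$, so that $A\cap(S_+)^e\subseteq A_+^2$. For $v\in V^*$ let $\mathfrak m_v$ be the maximal ideal of $S$ generated by the elements $x-v(x)$, $x\in V$. Then $g(\mathfrak m_v)=\mathfrak m_{g(v)}$ for $g\in G$.

The Chinese remainder theorem gives $t\in S$ with $t-1\in\mathfrak m_u^e$, and with $t\in\mathfrak m_v^e$ for all $v\neq u$ in the $G$-orbit of $u$. Replacing $t$ by $\prod_{h\in H}h(t)$, we may assume that $t\in A$. For $g\notin H$ we have $g(t)\in\mathfrak m_u^e$. Hence for every $a\in A$,
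\[
\sum_{gH\in G/H}g(ta)\equiv a\pmod{\mathfrak m_u^e}.
\]
The left side is $G$-invariant, so $A=S^G+(A\cap\mathfrak m_u^e)$.

Let $\tau$ be the automorphism of the algebra $S$ with $\tau(x)=x+u(x)$ for $x\in V$. It commutes with $H$, so $\tau(A)=A$, and it carries $\mathfrak m_u$ onto $S_+$. Applying $\tau$ gives $A=\tau(S^G)+A_+^2$. Thus $A/A_+^2$ is a homomorphic image of $S^G$, and so it is generated by $n$ elements. By Note \ref{note-gen}, $A$ is polynomial. $\Box$

\end{document}
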